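\documentclass[11pt]{amsart}

\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,hscale=0.75,vscale=0.72]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\sm}{\Sigma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\exc}{\operatorname{exc}}

\title{Average-distance problem for long curves in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

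\begin{document}

\begin{abstract}
We study how well a curve, or a connected set, of length $l$ can approximate a compactly supported measure $\mu$ in $\R^d$, the error being
\[ F(\sm)=\int_{\R^d}\dist(x,\sm)^p\,d\mu(x). \]
The least error decays like $l^{-p/(d-1)}$, with a constant that is known only in the plane. We determine this constant in the limit of high dimension, for both classes and every $\mu$. The length needed to reach a small error is given by an explicit formula, up to a factor $1+O((1+p/d)\log^2 d/d)$. To this precision no network improves on a single curve built from randomly placed parallel segments.

We also show that branching becomes negligible. For the uniform measure on a cube and $p\le d-1$, every long optimal network lies on one curve whose length is larger only by a factor $1+O(\log^2 d/\sqrt d)$.
\end{abstract}

\maketitle

\textbf{Classification.} 49Q20, 49Q10, 60D05, 62H25

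\section{Introduction}

The question of how well a one-dimensional object can represent a measure has two origins. One is the design of transportation and irrigation networks, where it was formulated by Buttazzo, Oudet and Stepanov \cite{BOS} and is called the \emph{average-distance problem}. Denote by $\M$ the nonzero finite positive measures on $\R^d$ with compact support, and by $\A$ the nonempty compact connected subsets of $\R^d$ of finite $\H^1$ measure. For $\mu\in\M$ and $p\ge1$ put
\[ F(\sm):=\int_{\R^d}\dist(x,\sm)^p\,d\mu(x). \]

\begin{problem}\label{sets}
For $l>0$, minimize $F(\sm)$ over $\sm\in\A$ with $\H^1(\sm)\le l$. The minimum is denoted by $J_\A(l)$.
\end{problem}

The other origin is statistics, where one summarizes data by a \emph{principal curve} (Hastie and Stuetzle \cite{HS}; the length constraint is due to K\'egl, Krzy\.zak, Linder and Zeger \cite{KKLZ}). Let $\C$ be the class of Lipschitz curves defined on compact intervals. We write $L(\gamma)$ for the length of $\gamma\in\C$ and $\sm_\gamma$ for its image.

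\begin{problem}\label{curves}
For $l>0$, minimize $F(\sm_\gamma)$ over $\gamma\in\C$ with $L(\gamma)\le l$. The minimum is denoted by $J_\C(l)$.
\end{problem}

Clearly $J_\A\le J_\C$. The shape of minimizers has been studied in detail. Lu and Slep\v{c}ev \cite{LS} treated the penalized form of Problem \ref{curves}. They bounded the total curvature of minimizers, and proved injectivity in the plane when $p\ge2$ or $\mu$ has bounded density. Delattre and Fischer \cite{DF} treated the constrained form for $p=2$. Under mild assumptions on $\mu$, minimizers of Problem \ref{sets} are finite trees with triple junctions. This was shown by Buttazzo and Stepanov \cite{BS} in the plane, and by O'Brien, Kobayashi and Kim \cite{OKK} and O'Brien \cite{OB} in higher dimensions, for ranges of $p$ that include $p=2$ and $p=1$ respectively.

Much less is known about how small the error is, and about how much a network gains by branching. Throughout the paper
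\[ n:=d-1,\qquad \al:=p/n, \]
and $\omega_k$ is the volume of the unit ball of $\R^k$. Mosconi and Tilli \cite{MT} proved that for the uniform measure on the unit cube $l^\al J_\A(l)$ converges to a constant $\theta_{d,p}$, which also governs the limit for other densities. They found its value for $d=2$. To our knowledge the best available estimates for $d\ge3$ are the lower bound that comes from the volume of a tube, and the upper bounds that come from parallel lines through an $n$-dimensional quantizer. With Zador's random quantizer \cite{Zad} they read
\begin{equation}\label{old}
(1+\al)^{-1/\al}\le \omega_n\,\theta_{d,p}^{1/\al}\le\Gamma(1+\al)^{1/\al}.
\end{equation}
The middle term is the normalized length needed to reach a given error. For fixed $p$ and $d\to\infty$ the two sides of \eqref{old} tend to $1/e=0.367\ldots$ and $e^{\Gamma'(1)}=0.561\ldots$, and their ratio is unbounded as $\al\to\infty$. Our main result closes this gap in high dimensions.

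\begin{thm}\label{main}
There are absolute constants $C$ and $d_0$ with the following property. Let $d\ge d_0$, $p\ge1$ and $\mu\in\M$, and let $f$ be the density of the absolutely continuous part of $\mu$. Set
\[ \Lambda:=\frac{\Gamma(1+\al)^{1/\al}}{\omega_n}\left(\int_{\R^d}f^{\frac1{1+\al}}\,dx\right)^{1+\frac1\al},\qquad \vep:=C(1+\al)\frac{\log^2d}{d}. \]
Then
\[ \frac{\Lambda}{1+\vep}\le\liminf_{l\to\infty}\,l\,J_\A(l)^{1/\al}\le\limsup_{l\to\infty}\,l\,J_\C(l)^{1/\al}\le\Lambda. \]
\end{thm}

Thus the upper bound in \eqref{old} is asymptotically exact whenever $p=o(d^2/\log^2d)$, and it is reached by a curve. For fixed $p$ this gives $\theta_{d,p}$ up to a relative error $O(\log^2d/d^2)$.

The theorem also gives the value of the penalized problems of \cite{LS}, in which $\lambda$ times the length is added to $F$. Their minima are $\inf_l(J_\A(l)+\lambda l)$ and $\inf_l(J_\C(l)+\lambda l)$. If $f$ is not zero, then $J_\A$ is positive, so only large $l$ compete as $\lambda\to0$. Both minima are then asymptotic to
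\[ (1+\al)\,(\lambda\Lambda/\al)^{\al/(1+\al)}, \]
up to a factor between $(1+\vep)^{-\al/(1+\al)}$ and $1$.

Our second result compares the minimizers themselves. Every $\sm\in\A$ lies on a curve of length $2\H^1(\sm)$, and for general trees the factor $2$ cannot be lowered. For optimal trees in high dimensions it is close to $1$.

\begin{thm}\label{branch}
There are absolute constants $C$ and $d_0$ with the following property. Let $d\ge d_0$ and $1\le p\le d-1$, and let $\mu$ be Lebesgue measure on $[0,1]^d$. Let $l$ be large enough, depending on $d$ and $p$, let $\sm$ be a minimizer of Problem \ref{sets}, and put $r_l:=(\omega_nl)^{-1/n}$. Then:
\begin{itemize}
\item[(i)] $\sm$ is covered by at most $C\frac{\log^2d}{\sqrt d}\,\frac{l}{r_l}$ curves of total length at most $\big(1+C\frac{\log^2d}{d}\big)l$;
\item[(ii)] $\sm\subset\sm_\gamma$ for some $\gamma\in\C$ with $L(\gamma)\le\big(1+C\frac{\log^2d}{\sqrt d}\big)l$.
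\end{itemize}
\end{thm}

Here $\H^1(\sm)=l$, since otherwise $\sm$ could be improved by attaching a segment. By Theorem \ref{main}, $r_l$ is comparable to the $L^p$ average of the distance to $\sm$. So (i) says that the network is made of strands which, on average, are longer than this distance by a factor at least $c\sqrt d/\log^2d$.

Our constants are large, and we do not find the exact value of $\theta_{d,p}$ in any fixed dimension $d\ge3$. For the first such case we expect the following.

\begin{conj}
For $d=3$, $p=2$ and the uniform measure on the unit cube, both $lJ_\A(l)$ and $lJ_\C(l)$ tend to $5/(18\sqrt3)$, the value given by parallel lines through a hexagonal lattice.
\end{conj}

The lower bound in \eqref{old} would be attained if a tube could fill space without overlapping itself. We prove that in high dimensions its pieces must overlap almost as much as independent random pieces do. For this we displace a point by a small Gaussian vector. After a slight change of radius, the displacements that avoid the tube around a given piece form a convex set, whatever the shape of the piece. These sets are not symmetric, but their complements are small. We show that this suffices for an approximate form of Royen's correlation inequality \cite{Roy}. For Theorem \ref{branch} we prove a stability estimate for the volume of tubes, with constants independent of the dimension, which charges each side branch a definite loss of volume.

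Forced overlap of equal balls was studied by Erd\H{o}s, Few and Rogers \cite{EFR}. The closest precedent for our use of Gaussian correlation is the work of Hoehner and Kur \cite{HK}, who applied \v{S}id\'ak's inequality to antipodal families of spherical caps. Correlation inequalities for nonsymmetric convex sets were proved by Nakamura and Tsuji \cite{NT} under a centering condition, and Mulgund \cite{Mul} obtained sharp comparisons for Gaussian maxima. The rotation of two Gaussian copies in Lemma \ref{gauss} is the doubling device of Lieb \cite{Lieb}, which underlies \cite{Mil,NT}. The idea that invariance under Gaussian displacements forces Poisson behavior comes from the theory of particle systems \cite{Lig,RA}.

The rest of the paper is arranged in four sections:
\begin{itemize}
\item Section \ref{prel} reduces networks to polygonal trees, recalls the tube inequality, and introduces a random factor by which radii are multiplied.
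\item Section \ref{asym} contains the proof of Theorem \ref{main}.
\item Section \ref{bran} contains the stability estimate for tubes and the proof of Theorem \ref{branch}.
\item Section \ref{over} establishes the overlap estimate on which both proofs rest. It uses nothing from Sections \ref{asym} and \ref{bran}.
\end{itemize}

\section{Preliminaries}\label{prel}

From now on $d$ is larger than a suitable absolute constant, and $c,C$ are positive absolute constants that may change from line to line. We write $|A|$ for the Lebesgue measure of $A$, and $A^R$ for its closed $R$-neighborhood. Cubes are closed.

By a \emph{tree} we mean a finite metric tree $T$ with a continuous map to $\R^d$ that takes each edge isometrically onto a segment. The image may intersect itself. Paths, subtrees and the length $L(T)$ refer to the abstract tree, while $T^R$ and $\dist(x,T)$ refer to the image. We say that $T$ is \emph{split} into finitely many subtrees if they cover $T$ and any two of them share at most one point.

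\begin{lem}\label{trees}
\begin{itemize}
\item[(i)] Every $\sm\in\A$ is a Hausdorff limit of trees with vertices in $\sm$ and length at most $\H^1(\sm)$.
\item[(ii)] For $\ell>0$, every tree $T$ can be split into at most $1+L(T)/\ell$ subtrees of length at most $3\ell$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Any two points of $\sm$ are joined in $\sm$ by an injective rectifiable arc \cite[Theorem 4.4.7]{AT}. Connect the points of a finite $\eta$-net of $\sm$ one after another, stopping each arc when it first meets the earlier ones. This gives a finite topological tree inside $\sm$. Cut its edges into arcs of length at most $\eta$, replace these by their chords, and let $\eta\to0$.

(ii) Subdivide the edges so that none is longer than $\ell$, and choose a root. If $L(T)>3\ell$, take a vertex $v$ such that the subtree below $v$ has length at least $\ell$, while the subtree below each of its children has length less than $\ell$. Every branch descending from $v$ is shorter than $2\ell$, so a union of some of them has length in $[\ell,3\ell]$. Detach this union and repeat.
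\end{proof}

We define the \emph{deficit} $\Delta_R(T)$ of a tree by
\begin{equation}\label{tube}
|T^R|=\omega_dR^d+\omega_nR^n\big(L(T)-\Delta_R(T)\big).
\end{equation}
The classical tube inequality (see for instance \cite{MT}) says that it is nonnegative.

\begin{lem}\label{super}
If $T$ is split into subtrees $T_i$, then $\Delta_R(T)\ge\sum_i\Delta_R(T_i)\ge0$.
\end{lem}

\begin{proof}
Order the $T_i$ so that each meets the union of the preceding ones. The corresponding neighborhoods then share a ball of radius $R$. Hence $|T^R|-\omega_dR^d\le\sum_i(|T_i^R|-\omega_dR^d)$, which is the first inequality. A segment has deficit zero, so splitting each $T_i$ into its edges gives the second.
\end{proof}

Let $G$ be a standard Gaussian vector in $\R^d$, and set
\begin{equation}\label{rho}
\tau:=100\log d,\qquad \rho:=\Big(1+\frac{\tau|G|^2}{d^2}\Big)^{1/2},\qquad \zeta:=(1-d^{-2})\rho,\qquad \kappa:=\omega_n\E\rho^n.
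\end{equation}
The next lemma shows that $\rho^n$ is large but nearly deterministic.

\begin{lem}\label{mom}
We have $e^{\tau/2-1}\le\E\rho^n\le e^\tau$ and $\E\rho^n\le\E\rho^d\le2\E\rho^n$. Moreover, for every $p\ge1$,
\begin{equation}\label{loss}
\E\rho^n\,\big(\E\zeta^{-p}\big)^{1/\al}\le\exp\big(2(1+\al)\tau^2/d\big).
\end{equation}
\end{lem}

\begin{proof}
We use Herbst's argument. Put $a=\tau/d^2$, $v=a|G|^2$, $Y=\log\rho=\frac12\log(1+v)$, $m=\E Y$ and $\varphi(s)=\log\E e^{sY}$. As a function of $G$, the variable $Y$ satisfies
\[ |\nabla Y|^2=\frac{av}{(1+v)^2}\le2aY. \]
The Gaussian logarithmic Sobolev inequality $\operatorname{Ent}(e^{sY})\le\frac{s^2}2\E(|\nabla Y|^2e^{sY})$, see \cite{Bog}, gives $s\varphi'-\varphi\le as^2\varphi'$. So $(1/s-a)\varphi(s)$ is nonincreasing on $\R$, and it equals $m$ at $s=0$. Together with Jensen's inequality this yields
\[ sm\le\varphi(s)\le\frac{sm}{1-as}\qquad\text{for all }s<1/a. \]
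From $v-v^2/2\le\log(1+v)\le v$ we obtain $\frac\tau{2d}-\frac{\tau^2}{2d^2}\le m\le\frac\tau{2d}$. The bounds on $\E\rho^n$ follow, and so does $0\le\varphi(d)-\varphi(n)\le m+\tau^2/d\le\log2$. Finally
\[ \varphi(n)+\frac{\varphi(-p)}\al\le nm\Big(\frac1{1-an}-\frac1{1+ap}\Big)\le\frac\tau2(2an+ap)\le(1+\al)\frac{\tau^2}d, \]
and replacing $\rho$ by $\zeta$ costs the factor $(1-d^{-2})^{-n}\le e^{2/d}$.
\end{proof}

For a cube $Q$, a compact set $\sm$ and $r>0$, we measure the part of $Q$ that is far from $\sm$ by
\[ \Phi_Q(\sm,r):=\frac1{|Q|}\int_Q\P\big(\dist(x,\sm)>r\zeta\big)\,dx. \]
Since the law of $\zeta$ has no atoms, $\Phi_Q(\sm,r)$ is continuous under Hausdorff convergence of $\sm$. We shall also use that, for a random variable $U\ge0$ independent of $\zeta$,
\begin{equation}\label{cake}
\E U^p\;\E\zeta^{-p}=\int_0^\infty ps^{p-1}\,\P(U>s\zeta)\,ds,
\end{equation}
and the elementary estimate
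\begin{equation}\label{trunc}
\int_0^{d^2}\al t^{\al-1}e^{-t}\,dt\ge\Gamma(1+\al)\Big(1-\frac\al{d^2}\Big).
\end{equation}

\section{Asymptotics of the minimum}\label{asym}

We first specialize the overlap estimate of Section \ref{over} to networks. Put $b:=1+6/d$. The parameter $D$ below will be needed only in Section \ref{bran}.

\begin{lem}\label{void}
Let $Q$ be a cube, $r>0$ and $dr/2\le\ell\le dr$. Let $\sm$ be a union of at most $m$ trees of total length at most $L$, where $\kappa r^n(bL+3mr)\le d^3|Q|$. Split the trees as in Lemma \ref{trees}(ii), and suppose that the pieces $T_i$ satisfy $\sum_i\Delta_R(T_i)\ge D\ge0$ for all $R\ge r$. Then
\begin{equation}\label{voideq}
\Phi_Q(\sm,r)\ge\exp\Big(-\frac{\kappa r^n}{|Q|}(bL+3mr-D)\Big).
\end{equation}
With $D=0$, the same holds for a union of at most $m$ members of $\A$ of total length at most $L$.
\end{lem}

\begin{proof}
Each $T_i$ is the image of a closed curve of length at most $6dr$. So it contains a set of at most $1+6d^3\le d^4$ points whose $r/d^2$-neighborhood covers it. There are at most $m+2L/(dr)$ pieces. By \eqref{tube}, Lemma \ref{mom} and $\omega_d\le\omega_n$,
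\[ \sum_i\E|T_i^{r\rho}|\le\kappa r^n(L-D)+\Big(m+\frac{2L}{dr}\Big)2\kappa r^d=\kappa r^n\Big(\Big(1+\frac4d\Big)L+2mr-D\Big). \]
Proposition \ref{overlap} now gives \eqref{voideq}. The last assertion follows from Lemmas \ref{trees}(i) and \ref{super} and the continuity of $\Phi_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\chi=1/(1+\al)$. We begin with the lower bound. Let $l_k\to\infty$, let $\sm_k\in\A$ satisfy $\H^1(\sm_k)\le l_k$, and put
\[ u_k:=l_k^{1/n}\dist(\cdot,\sm_k),\qquad \nu_k(B):=\H^1(\sm_k\cap B)/l_k. \]
We pass to a subsequence along which $l_k^\al F(\sm_k)=\int u_k^p\,d\mu$ converges to its lower limit and $\nu_k$ converges vaguely to a measure $\nu$. The absolutely continuous part of $\nu$ has a density $w$ with $\int w\le1$. We may also assume that $u_k$ generates a Young measure. That is, there are random variables $U_x\in[0,\infty]$, which we take independent of $\zeta$, such that
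\begin{equation}\label{young}
\int g(x)h(u_k(x))\,dx\to\int g(x)\,\E h(U_x)\,dx\qquad\text{for all }g\in L^1(\R^d),\ h\in C([0,\infty]).
\end{equation}

\emph{Step 1: a local bound.} Let $\Psi(t)=e^{-t}$ for $t<d^2$ and $\Psi(t)=0$ otherwise. We claim that for each $s>0$
\begin{equation}\label{local}
\P(U_x>s\zeta)\ge\Psi\big(b\kappa s^nw(x)\big)\qquad\text{for a.e. }x.
\end{equation}
Fix a cube $Q$ and $\delta>0$. Let $\sm_k'$ be the union of those components of $\sm_k\cap Q^{2\delta}$ that meet $Q^\delta$. Such a component either is all of $\sm_k$, or reaches the boundary of $Q^{2\delta}$ and so has length at least $\delta$. Hence there are at most $1+l_k/\delta$ of them, and their total length is at most $l_k\nu_k(Q^{2\delta})$. On $Q$ we have $\dist(\cdot,\sm_k)\ge\min\{\dist(\cdot,\sm_k'),\delta\}$. With $r_k=sl_k^{-1/n}$ it follows that
\[ \Phi_Q(\sm_k,r_k)\ge\Phi_Q(\sm_k',r_k)-\P(r_k\zeta\ge\delta), \]
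where $\Phi_Q(\emptyset,r)=1$. The last term tends to zero. We apply Lemma \ref{void} to $\sm_k'$ with $D=0$. The exponent is
\[ \frac{\kappa s^n}{|Q|}\Big(b\,\nu_k(Q^{2\delta})+3r_k\Big(\frac1{l_k}+\frac1\delta\Big)\Big), \]
and its upper limit is at most $b\kappa s^n\nu(Q^{2\delta})/|Q|$. Use \eqref{young} with $h(u)=\P(u>s\zeta)$, and then let $\delta\to0$. We obtain
\[ \frac1{|Q|}\int_Q\P(U_x>s\zeta)\,dx\ge\Psi\Big(b\kappa s^n\frac{\nu(Q)}{|Q|}\Big). \]
Since $\Psi$ is lower semicontinuous, \eqref{local} follows by shrinking $Q$ to a point.

\emph{Step 2: moments.} By Fubini's theorem, for a.e. $x$ the bound \eqref{local} holds for a.e. $s$. Fix such an $x$. If $w(x)=0$ then $U_x=\infty$. Otherwise \eqref{cake} and \eqref{trunc} give
\[ \E U_x^p\;\E\zeta^{-p}\ge\big(b\kappa w(x)\big)^{-\al}\,\Gamma(1+\al)\Big(1-\frac\al{d^2}\Big). \]
If $\al\le\al_0:=d/\tau^2$, then together with \eqref{loss} this shows that
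\begin{equation}\label{pointwise}
(\E U_x^p)^{1/\al}\ge\frac{\Gamma(1+\al)^{1/\al}}{(1+\vep)\,\omega_nw(x)}.
\end{equation}
If $\al>\al_0$, note that $(\E U_x^p)^{n/p}$ is nondecreasing in $p$. The case $\al=\al_0$ and the bound $\Gamma(1+\al_0)^{1/\al_0}\ge\al_0/e$ give $(\E U_x^p)^{1/\al}\ge c\al_0/(\omega_nw(x))$. Since $\Gamma(1+\al)^{1/\al}\le\al$ for $\al\ge1$, we again have \eqref{pointwise} if the constant in $\vep$ is large enough.

Applying \eqref{young} to truncations of $u^p$, we get $\lim\int u_k^p\,d\mu\ge\int f\,\E U_x^p\,dx$. By H\"older's inequality and $\int w\le1$,
\[ \int fw^{-\al}\,dx\ge\Big(\int f^\chi\,dx\Big)^{1+\al}. \]
So \eqref{pointwise} yields $\lim l_k^\al F(\sm_k)\ge(\Lambda/(1+\vep))^\al$, which is the lower bound.

\emph{Step 3: the upper bound.} We use Zador's random construction \cite{Zad}. Consider a cube $Q=B\times[0,h]$ of side $h$ with $\mu(\partial Q)=0$. Choose $y_1,\dots,y_N$ independently and uniformly in $B$, and let $S$ be the union of the segments $\{y_j\}\times[0,h]$. For an interior point $x=(x',x_d)$ of $Q$,
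\[ N^\al\,\E\dist(x,S)^p=\int_0^\infty ps^{p-1}\Big(1-h^{-n}\H^n\big(B\cap B(x',sN^{-1/n})\big)\Big)^Nds. \]
The $N$-th power tends to $\exp(-\omega_ns^n/h^n)$, and is at most $\exp(-c_ds^n/h^n)$ for some $c_d>0$. By dominated convergence,
\begin{equation}\label{onecube}
N^\al\,\E\int_Q\dist(x,S)^p\,d\mu\to\mu(Q)\,\Gamma(1+\al)\,(h^n/\omega_n)^\al.
\end{equation}
Any $N$ points of $B$ lie on a polygonal path of length $o(N)$, as one sees by visiting small subcubes in turn. We traverse the segments in this order, alternately upward and downward. Thus $S$ lies on a curve of length $Nh+o(N)$.

Now take a grid of side $h$ whose faces are $\mu$-negligible. Put $f_Q=\mu(Q)/|Q|$ and $Z_h=\sum_Q|Q|f_Q^\chi$. Fix $\eta\in(0,1)$, and in each cube with $\mu(Q)>0$ use
\[ N_Q=\big\lfloor(1-\eta)\,l\,|Q|f_Q^\chi/(hZ_h)\big\rfloor \]
segments. Joining these finitely many curves costs a bounded length, so for large $l$ the result has length at most $l$. Summing \eqref{onecube} and letting $\eta\to0$ gives
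\[ \limsup_{l\to\infty}l^\al J_\C(l)\le\Gamma(1+\al)\,\omega_n^{-\al}Z_h^{1+\al}. \]
As $h\to0$, the step functions with values $f_Q^\chi$ converge to $f^\chi$ a.e. They are bounded in $L^{1/\chi}$ and supported in a fixed bounded set. Hence $Z_h\to\int f^\chi$, and the proof is complete.
\end{proof}

\section{Branching of minimizers}\label{bran}

The aim of this section is to prove Theorem \ref{branch}. We show that a tree with small deficit is nearly a union of a few paths, and then that a minimizer can afford only a small deficit. Let $\exc(T)$ denote $L(T)$ minus the length of a longest path in $T$.

\begin{lem}\label{small}
Suppose that the image of a tree $T$ lies within distance $R/(48\sqrt d)$ of the image of a point $o\in T$. Then $\Delta_R(T)\ge c\exc(T)$.
\end{lem}

\begin{proof}
Write $X=\exc(T)$. We first find a set $S\subset T$ of length at most $3X$ such that every path in $T$ misses a part of $S$ of length at least $X$. Let $P$ be a longest path, identified with $[0,L_0]$. If $L_0\le2X$, take $S=T$. Otherwise take
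\[ S=(T\setminus P)\cup[0,X]\cup[L_0-X,L_0]. \]
A path disjoint from $P$ misses both end intervals. Any other path consists of an interval $[z_1,z_2]\subset P$ and two arcs outside $P$, of lengths $b_1,b_2\in[0,X]$, attached at $z_1$ and $z_2$. By maximality of $P$ we have $b_1\le z_1$ and $b_2\le L_0-z_2$. So the part of $S$ that is missed has length at least $(X-b_1-b_2)+b_1+b_2=X$.

Next we write the deficit in polar coordinates. Assume that $o$ is mapped to the origin. We use the same letter $a$ for a point of $T$ and its image, and let $v=v(a)$ be the unit tangent pointing away from $o$. The ball $B(a,R)$ is star-shaped about the origin, with radial function
\[ s_\theta(a)=a\cdot\theta+\sqrt{R^2-|a|^2+(a\cdot\theta)^2},\qquad\theta\in S^{d-1}. \]
Put $\psi_\theta=(s_\theta^d-R^d)/d$. Then $\psi_\theta(o)=0$ and $|T^R|-\omega_dR^d=\int\max_T\psi_\theta\,d\theta$. Differentiating $|s_\theta\theta-a|^2=R^2$ along the tree gives
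\begin{equation}\label{deriv}
\psi_\theta'=s_\theta^n\;\frac{s_\theta\,\theta\cdot v-a\cdot v}{s_\theta-a\cdot\theta}.
\end{equation}
Also
\[ \int(\psi_\theta')_+\,d\theta=\lim_{h\to0+}\frac{|B(a+hv,R)\setminus B(a,R)|}h=\omega_nR^n. \]
Therefore $\omega_nR^n\Delta_R(T)=\int W(\theta)\,d\theta$, where
\begin{equation}\label{waste}
W(\theta):=\int_T(\psi_\theta')_+-\max_T\psi_\theta=\int_{T\setminus P_\theta}(\psi_\theta')_++\int_{P_\theta}(\psi_\theta')_-
\end{equation}
and $P_\theta$ is the path from $o$ to a maximum point of $\psi_\theta$.

Call $a$ \emph{good} for $\theta$ if $|\theta\cdot v|\ge1/(12\sqrt d)$ and $|a\cdot\theta|\le R/d$. In that case $s_{\pm\theta}\ge(1-2/d)R$. The numerator in \eqref{deriv} then has the sign of $\theta\cdot v$ and modulus at least $R/(48\sqrt d)$, while the denominator lies in $(0,R]$. So $\psi_\theta'(a)$ and $\psi_{-\theta}'(a)$ have opposite signs, and both have modulus at least $cR^n/\sqrt d$.

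If such a point lies in neither of the paths $P_\theta$, $P_{-\theta}$, the positive derivative is counted in \eqref{waste}. If it lies in both, the negative one is counted. The remaining points form the symmetric difference of $P_\theta$ and $P_{-\theta}$, which is contained in a single path. By the choice of $S$,
\[ W(\theta)+W(-\theta)\ge\frac{cR^n}{\sqrt d}\Big(X-\text{length}\{a\in S: a\text{ is not good for }\theta\}\Big). \]
For uniformly distributed $\theta$, the density of $\theta\cdot v$ is at most $\sqrt{d/(2\pi)}$, and $\E(a\cdot\theta)^2=|a|^2/d$. So a given $a$ fails to be good with probability at most $1/12+1/48^2<1/6$, and the bracket has mean at least $X/2$. Finally $\omega_n=\int(\theta_1)_+\,d\theta\le\H^n(S^{d-1})/(2\sqrt d)$. Hence $\int W\,d\theta\ge c\,\omega_nR^nX$.
\end{proof}

\begin{lem}\label{paths}
For every tree $T$ and $\beta>0$ there is a number $X\ge0$ such that
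\begin{itemize}
\item[(i)] $T$ is covered by at most $1+X/\beta$ curves of total length at most $L(T)+X$;
\item[(ii)] $\Delta_R(T)\ge cX$ for all $R\ge48\sqrt d\,\beta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P_0$ be a longest path, and root $T$ at one of its ends. The \emph{depth} of a point is its distance from the root along the tree. In the closure of each component of $T\setminus P_0$ choose a path from the point of attachment to a deepest point. Remove these paths and repeat. This splits $T$ into descending paths $P_0,P_1,\dots,P_J$. For $j\ge1$, let $b_j$ be the length of $P_j$ and $h_j$ the depth of its top point.

By construction $b_j$ is at most the length of the part of the parent path that lies below the top of $P_j$. Also $b_j\le h_j$. Indeed, for paths attached to $P_0$ this follows from the maximality of $P_0$, and it passes from a parent to its children. We set
\[ X:=\sum_{j\ge1}\min\{b_j,\beta\}. \]

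Call $P_j$ short if $j\ge1$ and $b_j<\beta$, and long otherwise. There are at most $1+X/\beta$ long paths, and the children of a short path are short. Traverse each long path once, making round trips into the subtrees of short paths attached to it. Only short paths are traversed twice, which proves (i).

For (ii), choose $z$ uniformly in $(0,\beta)$ and cut $T$ at all points whose depth is in $z+\beta\Z$. Almost surely no vertex is cut. Each resulting subtree $A$ lies within distance $\beta$ of its top point, so Lemma \ref{small} applies to it.

Let $s_j\in(0,\beta)$ be the distance from $h_j$ to the next larger element of $z+\beta\Z$. If $P_j$ starts in $A$, then $P_j\cap A$ has length $m_j=\min\{b_j,s_j\}$. Call $j\ge1$ \emph{counted} if $s_j\le\beta/2$. For counted $j$, the path from the top of $A$ to the top of $P_j$ has length at least $m_j$. If $A$ contains the root this is because $h_j\ge b_j$, and otherwise because that length is $\beta-s_j$. We claim that
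\begin{equation}\label{count}
\exc(A)\ge\sum\{m_j:\ j\text{ is counted and }P_j\text{ starts in }A\}.
\end{equation}

Let $P_*$ be the part in $A$ of the path $P_k$ that runs through the top of $A$. Its lower end is a point of $A$ farthest from the top, and so it is an end of some longest path of $A$. We can take this longest path to be either $P_*$, or the part of $P_*$ below the top of some $P_j$ together with $P_j\cap A$. In the first case \eqref{count} is clear. In the second case the path misses every other $P_i\cap A$ that starts in $A$. It also misses the part of $P_*$ above $P_j$, which has length at least $m_j$ if $j$ is counted. This proves \eqref{count}.

Each $s_j$ is uniform in $(0,\beta)$. So the expected contribution of $j$ to \eqref{count} is
\[ \frac1\beta\int_0^{\beta/2}\min\{b_j,s\}\,ds\ge\frac18\min\{b_j,\beta\}. \]
Hence $\sum_A\exc(A)\ge X/8$ for some $z$, and (ii) follows from Lemmas \ref{super} and \ref{small}.
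\end{proof}

\begin{proof}[Proof of Theorem \ref{branch}]
Let $Q=[0,1]^d$, and recall that $\al\le1$. Minimizers lie in the convex hull of the support of $\mu$ (see \cite[Proposition 5.1]{BS} or \cite[Section 2.2]{OKK}), so $\sm\subset Q$. By Theorem \ref{main}, for large $l$
\begin{equation}\label{near}
F(\sm)<(1+1/d)^\al\,\Gamma(1+\al)\,(\omega_nl)^{-\al}.
\end{equation}
By Lemma \ref{trees}(i), $\sm$ is a limit of trees $T\subset Q$ with $L(T)\le l$ that also satisfy \eqref{near}. Fix one of them.

Put $r(t)=(t/(\kappa l))^{1/n}$ and $\bar r=r(1)$. Lemma \ref{mom} gives $r_l/2\le\bar r\le r_l$. Split $T$ into pieces $T_i$ by Lemma \ref{trees}(ii) with $\ell=d\bar r$. Apply Lemma \ref{paths} to each piece with $\beta=\bar r/(48\sqrt d)$, and let $X$ be the sum of the resulting numbers.

For large $l$ we have $3r(d^2)\le l/d$. Write $b'=1+7/d$. Lemma \ref{void} with $D=0$ gives
\[ \Phi_Q(T,r(t))\ge e^{-b't}\qquad\text{for }0<t\le d^2. \]
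For $1\le t\le2$ we have $\bar r\le r(t)\le2\bar r$. So in this range we may use the splitting fixed above and take $D=cX$, obtaining
\[ \Phi_Q(T,r(t))\ge e^{-(b'-cX/l)t}\ge e^{-b't}+cX/l. \]
We insert these bounds in \eqref{cake} and use \eqref{trunc}:
\[ (\kappa l)^\al F(T)\,\E\zeta^{-p}=\int_0^\infty\al t^{\al-1}\Phi_Q(T,r(t))\,dt\ge(b')^{-\al}\,\Gamma(1+\al)\Big(1-\frac\al{d^2}\Big)+c\al\frac Xl. \]
By \eqref{near} and \eqref{loss}, the left side is at most $\Gamma(1+\al)(1+C\tau^2/d)^\al$. Since $\al\le1$, we have $\Gamma(1+\al)\le1$, $(1+C\tau^2/d)^\al\le1+C\al\tau^2/d$ and $(b')^{-\al}\ge1-7\al/d$. Dividing by $\al$, we conclude that
\[ X\le C\tau^2l/d. \]
By Lemma \ref{paths}(i), $T$ is covered by curves in $Q$ of total length at most $l+X$, and their number is at most
\[ 1+\frac l{d\bar r}+\frac X\beta\le M:=\frac{C\tau^2l}{\sqrt d\,\bar r}. \]
These bounds do not depend on $T$. Letting $T\to\sm$ and using the Arzel\`a--Ascoli theorem, we obtain (i).

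It remains to join these curves, for which we use the familiar parity argument for Euler tours. Their endpoints, listed with repetition, are at most $2M$ points of $Q$. Divide $Q$ into $k^d$ equal cubes, where $k=\lceil M^{1/d}\rceil$. For large $l$ we have $k^d\le2M$. Visit the centers of these cubes in turn, with a detour to each endpoint. This shows that the endpoints are the vertices of a closed polygon of length at most $C\sqrt d\,M^{1-1/d}$.

We may assume $M\ge l/(\sqrt d\,\bar r)=\bar r^{-d}/(\kappa\sqrt d)$. Since $\kappa\le e^\tau\omega_n$ and $\omega_n^{1/d}\le C/\sqrt d$, it follows that $\sqrt d\,M^{-1/d}\le C\bar r$. So the polygon has length at most $CM\bar r\le C\tau^2l/\sqrt d$. The curves, the sides of the polygon, and a second copy of every other side form a connected graph in which all vertices have degree four. An Euler tour of this graph is the curve required in (ii).
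\end{proof}

\section{Overlap of neighborhoods}\label{over}

In this section we prove the estimate used in Lemma \ref{void}. We rely on three known facts; for the last two see \cite{Bog}.
\begin{itemize}
\item Royen's inequality \cite{Roy}: if $K_1,\dots,K_N$ are convex and symmetric about the origin, then $\P(G\in\bigcap K_i)\ge\prod\P(G\in K_i)$. By integrating over level sets, $\E\prod H_i(G)\ge\prod\E H_i(G)$ for even log-concave functions $H_i$ with values in $[0,1]$.
\item Pr\'ekopa's theorem: marginals of log-concave functions are log-concave.
\item Nelson's hypercontractive inequality: the function $u\mapsto\E g((u+G)/\sqrt2)$ has Gaussian $L^2$ norm at most the Gaussian $L^{3/2}$ norm of $g$.
\end{itemize}

Our first step shows that symmetry can be dropped, at little cost, for sets of nearly full measure. The number of sets plays no role.

\begin{lem}\label{gauss}
Let $K_i\subset\R^d$ be countably many convex sets with $q_i:=\P(G\notin K_i)\le1/27$. Then
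\[ \P\Big(G\in\bigcap_iK_i\Big)\ge\exp\Big(-\sum_i\big(q_i+3q_i^{4/3}\big)\Big). \]
\end{lem}

\begin{proof}
It suffices to treat finite families. Let $G'$ be an independent copy of $G$, and set
\[ g_i(u):=\P\Big(\frac{u+G'}{\sqrt2}\in K_i\ \text{ and }\ \frac{u-G'}{\sqrt2}\in K_i\Big). \]
For fixed $u$, this event says that $G'$ lies in a symmetric convex set. The vectors $(G\pm G')/\sqrt2$ are independent standard Gaussians. Conditioning on $G$ and applying Royen's inequality to $G'$, we get
\[ \P\Big(G\in\bigcap_iK_i\Big)^2\ge\E\prod_ig_i(G). \]
By Pr\'ekopa's theorem $g_i$ is log-concave, so $H_i(u):=\sqrt{g_i(u)g_i(-u)}$ is even and log-concave. The symmetry of $G$, the arithmetic-geometric mean inequality and a second use of Royen's inequality give
\[ \E\prod_ig_i(G)\ge\E\prod_iH_i(G)\ge\prod_i\E H_i(G). \]

Let $a_i=1-g_i$. Then $\E a_i(G)=1-(1-q_i)^2\le2q_i$. Moreover $a_i(u)\le2\P((u+G')/\sqrt2\notin K_i)$, so hypercontractivity gives $\E a_i(G)^2\le4q_i^{4/3}$. For $y,z\in[0,1]$ we have
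\[ \sqrt{(1-y)(1-z)}=1-\frac{y+z}2-\frac12\big(\sqrt{1-y}-\sqrt{1-z}\big)^2\ge1-\frac{y+z}2-\frac{y^2+z^2}2. \]
Therefore
\[ \E H_i(G)\ge1-2q_i-4q_i^{4/3}\ge\exp\big(-2q_i-6q_i^{4/3}\big). \]
In the last step we used $q_i\le1/27$ and $\log(1-y)\ge-y-y^2$ for $0\le y\le1/2$.
\end{proof}

The next proposition says that neighborhoods of total density $t$ leave uncovered at least about the fraction $e^{-t}$ that independent random translates would leave. The sets may have any shape, provided that they are not too large.

\begin{prop}\label{overlap}
Let $Q$ be a cube, $r>0$, and let $A_1,\dots,A_k$ be nonempty compact sets. Suppose that each $A_i$ has a subset $B_i$ of at most $d^4$ points with $A_i\subset B_i^{r/d^2}$, and that
\[ t:=\frac1{|Q|}\sum_i\E|A_i^{r\rho}|\le d^3. \]
Then $\Phi_Q\big(\bigcup_iA_i,r\big)\ge\exp\big(-(1+1/d)\,t\big)$.
\end{prop}

\begin{proof}
By a similarity we may assume $Q=[0,1]^d$. Put $\sigma=r\sqrt\tau/d$, so that $r^2\rho^2=r^2+\sigma^2|G|^2$ by \eqref{rho}. The reason for the definition of $\rho$ is the equivalence
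\begin{equation}\label{linear}
|x+\sigma G-y|>r\rho\quad\Longleftrightarrow\quad2\sigma\,G\cdot(y-x)<|x-y|^2-r^2,
\end{equation}
whose right side is linear in $G$. It shows that, for each $x$, the event $\dist(x+\sigma G,B_i)>r\rho$ says that $G$ belongs to a convex set. Let $q_i(x)$ be the probability of the complementary event. Integrating first in $x$,
\begin{equation}\label{first}
\int_{\R^d}q_i\,dx=\E|B_i^{r\rho}|\ge\omega_dr^d\,\E\rho^d\ge\omega_dr^de^{\tau/2-1}.
\end{equation}

We next show that most of this integral comes from points where $q_i$ is small. For a single point $y$, let $q^y(x)$ be the probability that the inequalities in \eqref{linear} fail. If $|x-y|=re^{\xi/d}$ with $\xi\ge0$, then
\[ \frac{|x-y|^2-r^2}{2\sigma|x-y|}=\frac r\sigma\sinh\frac\xi d\ge\frac\xi{\sqrt\tau}, \]
and so $q^y(x)\le e^{-\xi^2/(2\tau)}$. The ball of radius $re^{\xi/d}$ has volume $\omega_dr^de^\xi$. Hence
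\[ \int_{\R^d}(q^y)^{4/3}\,dx\le\omega_dr^d\Big(1+\int_0^\infty e^{\xi-2\xi^2/(3\tau)}\,d\xi\Big)\le C\sqrt\tau\,\omega_dr^de^{3\tau/8}. \]
Since $q_i\le\sum_{y\in B_i}q^y$, Minkowski's inequality, \eqref{first} and $\tau=100\log d$ give
\begin{equation}\label{second}
\int_{\R^d}q_i^{4/3}\,dx\le C\sqrt\tau\,d^{16/3}e^{-\tau/8}\int_{\R^d}q_i\,dx\le d^{-6}\int_{\R^d}q_i\,dx.
\end{equation}

To avoid boundary effects we pass to the periodic set $B=\bigcup_iB_i+\Z^d$. Put
\[ S(x)=\sum_i\sum_{z\in\Z^d}q_i(x-z),\qquad S'(x)=\sum_i\sum_{z\in\Z^d}q_i(x-z)^{4/3}. \]
By \eqref{first}, \eqref{second} and $B_i\subset A_i$, we have $\int_QS\le t$ and $\int_QS'\le d^{-6}t$. Let $\Omega$ be the set of $x\in Q$ at which all the numbers $q_i(x-z)$ are at most $1/27$. Markov's inequality gives
\[ |Q\setminus\Omega|\le\eta:=81d^{-6}t\le81d^{-3}. \]
For $x\in\Omega$ we apply Lemma \ref{gauss} to the convex sets associated with all the translates $B_i+z$. Then, by Jensen's inequality on $\Omega$,
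\begin{align*}
\int_Q\P\big(\dist(x+\sigma G,B)>r\rho\big)\,dx&\ge\int_\Omega e^{-S-3S'}\,dx\\
&\ge(1-\eta)\exp\Big(-\frac{(1+3d^{-6})\,t}{1-\eta}\Big)\ge e^{-(1+1/d)t}.
\end{align*}
For each fixed value of $G$, periodicity allows us to remove the shift $\sigma G$ from the integral on the left. Finally, if $\dist(x,B)>r\rho$, then $\dist(x,\bigcup_iA_i)>r\rho-r/d^2\ge r\zeta$, because $\rho\ge1$. So the left side is at most $\Phi_Q(\bigcup_iA_i,r)$.
\end{proof}

\end{document}
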